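\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Sset}{\mathcal{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\B}{\bar{\mathcal{B}}}
\newcommand{\Sph}{\mathbb{S}^3}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\hess}{Hess}
\DeclareMathOperator{\ct}{ct}
\newcommand{\myparagraph}[1]{\smallskip\noindent\textbf{\emph{#1.}}}

\newtheorem{thm}{Theorem}
\newtheorem{definition}[thm]{Definition}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\begin{document}

\title{Riemannian Consensus up to the Convexity Radius:\\ Convergence and the Sharp Order of the Step Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
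\maketitle

\begin{abstract}
Tron, Afsari and Vidal proved that, in constant non-negative curvature, Riemannian consensus converges to a single point whenever the measurements lie in a ball of radius $\rho$ smaller than the convexity radius $r^\ast$. They conjectured an extension to variable curvature. We prove exponential convergence to a single point from every such ball, on every complete manifold with bounded curvature, for directed and switching networks, when the step size is below an explicit threshold. Nothing is assumed about the iterates. We also show that the threshold has to depend on $\rho$, so that the conjecture fails with the step sizes of the constant curvature case: for every small step size, a ring of six nodes can fail to agree on an almost round three-sphere. For curvatures in $[\delta,1]$ with $0\le\delta<1$, the largest total step size which is safe for all switching networks equals $\min\{1,\sqrt{(\pi/2-\rho)/(1-\delta)}\}$ up to absolute constants.
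\end{abstract}

\section{INTRODUCTION}

\IEEEPARstart{S}{uppose} that each node of a network holds a point of a Riemannian manifold $\M$, such as a rotation or a subspace, and that the nodes must agree on a common point. In \emph{Riemannian consensus} \cite{TAV}, a node lifts the states of its neighbors to its own tangent space, adds them, and takes a short geodesic step in the resulting direction. In Euclidean space this step is a convex combination, so the states never leave a convex set containing the measurements. In variable curvature there is no such guarantee, and confining the iterates is the main difficulty of the analysis.

\myparagraph{Prior work}
Tron, Afsari and Vidal \cite{TAV} prove two main convergence results for a fixed undirected graph $G$. On a general manifold, the iterates approach the \emph{set} of consensus configurations if the initial cost is below $(r^\ast)^2/(2\operatorname{diam}G)$ \cite[Theorem 13]{TAV}. This condition becomes more restrictive as the network grows. In constant non-negative curvature, they converge to a \emph{single point} as soon as the measurements lie in an open ball of radius $r^\ast$ \cite[Theorem 19]{TAV}. The authors conjecture that the second result extends to variable curvature. A companion conjecture \cite{ATV} asserts, among other things, that gradient descent for the Fr\'echet mean stays in such a ball.

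For the same update, Chen and Sun \cite{ChenSun} obtain linear decay of the Fr\'echet variance on Hadamard manifolds. Sahinoglu and Shahrampour \cite{SS} and Nguyen and Uribe \cite{NU} allow a positive upper curvature bound $\Delta$. They work in a convex set of \emph{diameter} less than $\pi/(2\sqrt\Delta)$, and they \emph{assume} that the iterates remain in it. Other results concern different protocols: discontinuous continuous-time laws on convex balls \cite{CSZZ}, pairwise gossip \cite{BJ}, and extrinsic iterations on embedded manifolds \cite{CGHS,HZD}. Topological obstructions to global convergence are studied in \cite{Markdahl}.

\myparagraph{Paper contributions}
First, we prove exponential convergence to a single point from every ball of radius $\rho<r^\ast$, for arbitrary bounded curvature and for directed, switching networks (Theorem~\ref{thm:main}). The invariance of the ball is part of the conclusion. The result covers the entire step size interval computed in \cite{TAV} for non-positive curvature, for the rotation groups and for the Grassmann manifolds.

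Second, we disprove the stronger statement that one would hope for, namely that a step size depending only on the curvature bounds and on the node degrees works for all $\rho<r^\ast$ (Theorem~\ref{thm:ring}). The same example disproves the invariance assertion of \cite{ATV}.

Third, we show that our threshold has the optimal order for switching networks, both in the distance from the convexity radius and in the curvature pinching (Theorem~\ref{thm:sharp}).

\myparagraph{Paper outline}
In \S\ref{sc:background} we fix the notation. We prove convergence in \S\ref{sc:convergence}, and give the counterexamples and the optimality result in \S\ref{sc:lack}. The geometric estimates are proved in the Appendix.

\section{MATHEMATICAL BACKGROUND}
\label{sc:background}

\subsection{Review of comparison geometry}
Throughout, $\M$ is a complete, connected Riemannian manifold with positive injectivity radius and with sectional curvature $\delta\le K\le\Delta$. We take $\Delta\ge0$, which is always possible, and set
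\begin{equation}
r^\ast=\tfrac12\min\{\inj\M,\pi/\sqrt\Delta\},
\end{equation}
with $1/0=\infty$. The closed geodesic ball with center $o$ and radius $\rho$ is $\B(o,\rho)$. Let $S_\kappa$ solve $S''+\kappa S=0$ with $S(0)=0$ and $S'(0)=1$, and let $C_\kappa=S_\kappa'$ and $\ct_\kappa=C_\kappa/S_\kappa$. We use three classical facts \cite{Sakai,doCarmo}.
\begin{enumerate}
\item \emph{Convexity.} Two points of a closed ball of radius less than $r^\ast$ are joined by a unique minimal geodesic, and it lies in the ball.
\item \emph{Hessian comparison.} If $g$ is the metric and $r=d(z,\cdot)$, then, where $0<r<2r^\ast$,
\begin{equation}\label{eq:hesscomp}
\ct_\Delta(r)\,(g-dr^2)\le\hess r\le\ct_\delta(r)\,(g-dr^2).
\end{equation}
\item \emph{Klingenberg's estimate.} A compact, simply connected manifold of dimension at least three with $\frac14<K\le1$ has injectivity radius at least $\pi$.
\end{enumerate}

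\subsection{Review of Riemannian consensus}
There are $N\ge2$ nodes with measurements $u_i\in\M$. We study the protocol
\begin{equation}\label{eq:protocol}
x_i(l+1)=\exp_{x_i(l)}\Bigl(\sum_{j}w_{ij}(l)\log_{x_i(l)}x_j(l)\Bigr),\qquad x_i(0)=u_i .
\end{equation}
The arc $j\to i$ is \emph{active} at time $l$ if $w_{ij}(l)>0$.

\begin{definition}
The weights form a \emph{$(t,\alpha,T)$-network}, where $\alpha>0$, if $w_{ij}(l)\in\{0\}\cup[\alpha,1]$, if $\sum_jw_{ij}(l)\le t$ for all $i$ and $l$, and if the arcs active during any $T$ consecutive iterations form a strongly connected graph. We call $t$ the \emph{total step size}.
\end{definition}

The algorithm of \cite{TAV} has $w_{ij}=\varepsilon$ on the edges of a fixed, connected, undirected graph $G$. Thus $T=1$, $\alpha=\varepsilon$ and $t=\varepsilon\deg(G)$, where $\deg(G)$ is the maximum degree. It is gradient descent for the cost $\varphi=\frac12\sum d^2(x_i,x_j)$, summed over the edges. For neighbors within distance $2\rho$, \cite[Theorems 8 and 9]{TAV} bound $\hess\varphi$ by
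\begin{equation}\label{eq:mu}
\mu_{max}(\rho)=\mu^d\deg(G),\qquad \mu^d=\max\Bigl\{2,\;2\rho\Bigl(\ct_\delta(2\rho)+\frac1{S_\Delta(2\rho)}\Bigr)\Bigr\}.
\end{equation}
Given a bound $\mu_{max}$ on the Hessian, that paper uses $\varepsilon<2/\mu_{max}$ to decrease the cost, and $\varepsilon\le1/\mu_{max}$ to obtain convergence to a point. As in \cite{TAV}, we write $\Sset\subseteq\M^N$ for the configurations contained in some open ball of radius $r^\ast$.

\section{CONVERGENCE TO A SINGLE CONSENSUS CONFIGURATION}
\label{sc:convergence}

In this section we first prove the convergence theorem, and then compare its step sizes with those of \cite{TAV}.

\subsection{Convergence from every ball of radius less than $r^\ast$}
For $0<\rho<r^\ast$ define $\tau(\rho)=\max\{\tau_1(\rho),\tau_2(\rho)\}\in(0,1]$, where
\begin{equation}\label{eq:tau}
\tau_1(\rho)=\frac{\ct_\Delta(\rho)}{\ct_\delta(\rho)},\qquad
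\tau_2(\rho)=\frac14\min\Bigl\{1,\frac1\rho\sqrt{\frac{C_\Delta(\rho)}{\Delta-\delta}}\Bigr\}.
\end{equation}
The first quantity is a ratio of a lower and an upper Hessian bound, like the step size in \cite{SS}. When $\delta<\Delta$ and $\rho\to\pi/(2\sqrt\Delta)<\infty$, it vanishes linearly, while the second one vanishes only as a square root.

\begin{thm}\label{thm:main}
Let the measurements lie in a closed ball of radius $\rho<r^\ast$, and run \eqref{eq:protocol} on a $(t,\alpha,T)$-network with $t<\tau(\rho)$.
\begin{enumerate}
\item A closed ball of radius at most $\rho$ which contains all the states at one iteration contains them at all later iterations.
\item There is a point $y^\ast\in\M$ such that, for all $i$ and $l$,
\[
d(x_i(l),y^\ast)\le2\rho\,\vartheta^{\lfloor l/(NT)\rfloor},
\]
where $\vartheta<1$ depends only on $t,\alpha,T,N,\rho,\delta,\Delta$.
\end{enumerate}
\end{thm}

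The range of radii cannot be enlarged in general, since a ring of equally spaced points on the equator of a round sphere is an equilibrium. The proof rests on the following Lemma, which is established in Section~\ref{ap:step} of the Appendix.

\begin{lemma}\label{lm:step}
Let $\Delta=1$, $\rho<r^\ast$ and $0<t<\tau(\rho)$. There is $c_\ast\in(0,1]$, depending only on $t,\rho,\delta$, with the following property. Let $x,x_1,\dots,x_n\in\B(o,R)$ with $R\le\rho$, let $w_j\ge0$ with $\sum_jw_j\le t$, and put $D=\cos d(o,\cdot)-\cos R$. Then $x^+=\exp_x(\sum_jw_j\log_xx_j)$ lies in $\B(o,R)$, and
\begin{equation}\label{eq:step}
D(x^+)\ge c_\ast\Bigl(D(x)+\sum_jw_jD(x_j)+\sum_jw_jd^2(x,x_j)\Bigr).
\end{equation}
\end{lemma}

We propagate this inequality through the network, in the manner familiar from Euclidean consensus (see, e.g., \cite{Moreau}).

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
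If $\Delta=0$, we replace it by a positive number so small that $\rho<r^\ast$ and $t<\tau(\rho)$ remain true. After rescaling the metric we may then assume $\Delta=1$. The first claim follows from Lemma~\ref{lm:step}. In particular, all the logarithms in \eqref{eq:protocol} are defined, and the radius $R(l)$ of a smallest closed ball containing the states is non-increasing.

Fix $l_0$, let $\B(o,R)$ be a smallest such ball at time $l_0$, and define $D$ as in the Lemma. Let $\beta$ be the largest value of $d(x_i(l),x_j(l))$ over $l_0\le l<l_0+T$ and over the arcs active at time $l$. During this window each state moves by at most $\beta$ per iteration. Hence every arc active in the window joins two states whose distance at time $l_0$ is at most $2T\beta$. By connectivity, all the states at time $l_0$ are within $2NT\beta$ of $x_1(l_0)$, so $R\le2NT\beta$.

Call node $i$ \emph{marked} at time $l$ if $D(x_i(l))\ge(c_\ast\alpha)^{l-l_0}\beta^2$. The three terms of \eqref{eq:step} show, respectively, that a marked node stays marked, that marks pass along active arcs, and that some node is marked at time $l_0+T$. By strong connectivity, each further window marks a new node until none is left. So all the nodes are marked at time $l_0+NT$. If $R'\le R$ is their largest distance from $o$ at that time, then
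\[
\tfrac12(R^2-R'^2)\ge\cos R'-\cos R\ge\frac{(c_\ast\alpha)^{NT}R^2}{(2NT)^2}.
\]
Therefore $R(l_0+NT)\le\vartheta R(l_0)$, with $\vartheta^2=1-2(c_\ast\alpha)^{NT}/(2NT)^2$. From time $l$ on, all the states lie in one ball of radius $R(l)\le\rho\vartheta^{\lfloor l/(NT)\rfloor}$. The second claim follows from completeness.
\end{IEEEproof}

For the original algorithm, the asymptotic rate is at least as good as the Euclidean one.

\begin{corollary}\label{cor:fixed}
Let $G$ be a fixed, connected, undirected graph with Laplacian $L_G$. If the measurements lie in a closed ball of radius $\rho<r^\ast$ and $0<\varepsilon<\tau(\rho)/\deg(G)$, then all the states converge to one point $y^\ast$, and
\[
\limsup_{l\to\infty}d(x_i(l),y^\ast)^{1/l}\le\varsigma,
\]
where $\varsigma$ is the norm of $I-\varepsilon L_G$ on the vectors with zero mean.
\end{corollary}

\begin{IEEEproof}
Theorem~\ref{thm:main} gives exponential convergence. Let $\xi(l)$ collect the normal coordinates of the states at $y^\ast$, so that $a=\limsup\norm{\xi(l)}^{1/l}<1$. Linearization gives $\xi(l+1)=(I-\varepsilon L_G)\xi(l)+O(\norm{\xi(l)}^2)$. The mean of $\xi(l)$ tends to zero with increments $O(\norm{\xi(l)}^2)$, so its rate is at most $a^2$. The zero-mean part has rate at most $\max\{\varsigma,a^2\}$. Hence $a\le\max\{\varsigma,a^2\}$, which implies $a\le\varsigma$.
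\end{IEEEproof}

\subsection{Comparison with the known step sizes}

\begin{proposition}\label{prop:compare}
Let $\mu_{max}(\rho)$ be given by \eqref{eq:mu}. Corollary~\ref{cor:fixed} applies
\begin{enumerate}
\item to all $\varepsilon<2/\mu_{max}(\rho)$ if $\Delta=0$, or $\delta=0$, or $\delta=\Delta$;
\item to all $\varepsilon\le1/\mu_{max}(\rho)$ if $\delta\ge0$.
\end{enumerate}
\end{proposition}

\begin{IEEEproof}
For the first claim we show $\tau_1\mu^d\ge2$. If $\delta=\Delta$, then $\tau_1=1$. If $\Delta=0$, then $S_\Delta\le S_\delta$ and the identity $\ct_\delta(2\rho)+1/S_\delta(2\rho)=\ct_\delta(\rho)$ give $\mu^d\ge2\rho\ct_\delta(\rho)=2/\tau_1$. In the remaining cases we rescale to $\Delta=1$. Recall that $\rho\cot\rho=1-\sum_{n\ge1}b_n\rho^{2n}$ with $b_n>0$. For $\delta=0$ we obtain the well-known Wilker-type inequality
\[
\tau_1\mu^d=\rho\cot\rho+\frac{\rho^2}{\sin^2\rho}=2+\sum_{n\ge1}(2n-2)b_n\rho^{2n}\ge2 .
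\]

For the second claim we show $\tau_1\mu^d>1$. Put $X=\ct_\delta(\rho)\le1/\rho$ and $Y=\cot\rho$, so that $\tau_1=Y/X$. If $X<2Y$ we are done. Otherwise $\rho\cot\rho\le\frac12$, so $\rho>1$ and $X<1$. Since $2\ct_\delta(2\rho)=X-\delta/X\ge X-1/X$ and $2/\sin2\rho=Y+1/Y$,
\[
\frac{Y\mu^d}{\rho}\ge X+(1-X)\Bigl(1-\frac YX(1+X)\Bigr)+Y^2>X .
\]
Hence $\tau_1\mu^d>\rho>1$.
\end{IEEEproof}

If $r^\ast<\pi/(2\sqrt\Delta)$, a single step size works on all of $\Sset$. For instance, the constants listed in \cite{TAV} for $SO(n)$ and for the Grassmann manifold are $\delta=0$ and $\sqrt\Delta\,r^\ast=\pi/\sqrt8$. They give $\tau_1>0.55$, so every $\varepsilon\le0.55/\deg(G)$ leads to a single consensus point from every configuration in $\Sset$.

\section{LACK OF CONVERGENCE ABOVE THE THRESHOLD}
\label{sc:lack}

In this section we show that the degeneration of $\tau(\rho)$ in variable curvature cannot be avoided. We build a family of almost round metrics, and apply it first to a fixed ring and then to a switching network. From now on $c$ and $C$ denote positive absolute constants which may change from line to line. The constants in $O(\cdot)$ are also absolute.

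\subsection{A family of almost round metrics}
Let $g_0$ be the round metric on the unit sphere $\Sph\subset\mathbb R^4$, with distance $d_0$ and logarithm $\log^0$. Norms, gradients and arc length parameters will refer to $g_0$. Let $e_1,\dots,e_4$ be the standard basis, and define the pole $o=e_4$, the height $h(x)=\ip x{e_4}$ and the equator $\Sigma=\{h=0\}$.

Take a set $P\subset\Sigma$ of at most twelve points at mutual distance at least $1$. Take parameters $\eta,\lambda,\omega\in(0,c_0]$, where $c_0$ is a small absolute constant, and put $H=\lambda\omega$. We will modify $g_0$ so that geodesics passing close to a point of $P$ are bent downwards. The bending takes place in a region of width $\omega$ and height $H$, and $\eta$ controls the change in curvature. The next two Lemmata are proved in Sections~\ref{ap:metric} and~\ref{ap:geod} of the Appendix.

\begin{lemma}\label{lm:metric}
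There is a smooth metric $g=e^{2f}g_0$ on $\Sph$, with $|f|\le CH$, which is invariant under all orthogonal maps fixing $o$ and preserving $P$, and which satisfies
\begin{enumerate}
\item $1-C\eta\le K\le1$ and $\inj(\Sph,g)\ge\pi$;
\item $d(o,x)\le\frac\pi2-h(x)+C\eta H^2$ if $h(x)\ge0$, and $d(o,\Sigma)\ge\frac\pi2-C\eta H^2$.
\end{enumerate}
\end{lemma}

Here and below, $d$, $\exp$, $\log$ and the word \emph{geodesic} refer to $g$.

\begin{lemma}\label{lm:geod}
The metric of Lemma~\ref{lm:metric} can be chosen with the following additional properties.
\begin{enumerate}
\item A geodesic of length at most $3$ is $O(H)$-close in $C^1$ to the great circle with the same initial data.
\item Suppose that $h(x)=h(x')=\sigma\ge0$, that $\frac12\le d_0(x,x')\le2$, and that the round arc from $x$ to $x'$ stays at distance at least $2\omega$ from $P$. Then
\[
\log_xx'=\log^0_xx'+O(H),\qquad c\sigma\le dh(\log_xx')\le C\sigma .
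\]
\item At the points of $\Sigma$ with $d_0(\cdot,P)\ge\omega$, the vector $\grad f$ is tangent to $\Sigma$.
\item There is a function $F:\Sph\to[0,2\eta H]$, with $F\ge\eta H/2$ wherever $d_0(\cdot,P)\le\omega/2$ and $h\le H/2$, such that the height $y(s)=h(\gamma(s))$ of any geodesic $\gamma$ satisfies, for $0\le s\le11\omega$,
\begin{align}
y(s)&=(1+O(\omega))y(0)+O(\omega|y'(0)|)-(1+O(\omega))\int_0^s(s-r)F(\gamma(r))\,dr,\label{eq:y}\\
y'(s)&=O(\omega|y(0)|+|y'(0)|)-(1+O(\omega))\int_0^sF(\gamma(r))\,dr.\label{eq:dy}
\end{align}
\end{enumerate}
\end{lemma}

Given $\delta\in[0,1)$, we always take $\eta$ to be a small absolute constant times $1-\delta$. Then $\delta\le K\le1$ and $r^\ast=\pi/2$.

\subsection{Failure on a fixed ring}

\begin{thm}\label{thm:ring}
There are absolute constants $\varepsilon_0,c>0$ with the following property. For every $\delta\in[0,1)$ and $\varepsilon\in(0,\varepsilon_0]$ there are a smooth metric on $\Sph$ with $\delta\le K\le1$ and $r^\ast=\pi/2$, and six measurements in a ball $\B(o,\rho)$ with
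\[
\rho\le r^\ast-c(1-\delta)\varepsilon^4,
\]
for which Riemannian consensus on the ring with step size $\varepsilon$ fails. All the states leave the ball at the first iteration, and neighboring states remain at distance at least $1$ forever.
\end{thm}

\begin{IEEEproof}
We arrange that the first step lands exactly on $\Sigma$, where symmetry prevents agreement.

\emph{Step 1: the configuration.} Let $U$ rotate the first two coordinates by $\pi/3$ and change the sign of the third. Let $J$ change the sign of the second coordinate, and let $\Pi\subset\Sph$ be its fixed set. Note that $JUJ=U^{-1}$. For $|\theta|\le\frac12$ put $\xi(\theta)=(\cos\theta,0,\sin\theta,0)\in\Pi\cap\Sigma$. The round arc from $\xi(\theta)$ to $U\xi(\theta)$ has length $d_\theta\in[\frac\pi3,\frac\pi2]$, since $\cos d_\theta=\frac12-\frac32\sin^2\theta$. The component of its initial direction along $\xi'(\theta)$ is $-3\sin2\theta/(4\sin d_\theta)$, whose modulus is at most $\frac34$. Hence
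\begin{equation}\label{eq:round}
\log^0_{\xi}U\xi+\log^0_{\xi}U^{-1}\xi=-V(\theta)\xi'(\theta),\qquad V(\theta)=\frac{3d_\theta\sin2\theta}{2\sin d_\theta},
\end{equation}
and $3\le V(\theta)/\theta\le5$ for $\theta\ne0$. We choose
\[
\omega=\varepsilon V(\tfrac12)/10,\quad \lambda=c_1\omega,\quad \theta_0=\tfrac12-5\omega,\quad p=\xi(\theta_0),\quad P=\{U^kp:0\le k\le5\},
\]
where the small absolute constant $c_1$ is fixed in Step 2. Both $U$ and $J$ are isometries of $g$. If node $k$ has state $U^kx$ with $x\in\Pi$, its next state is therefore $U^kx^+$, where
\[
x^+=\exp_x(\varepsilon v(x))\in\Pi,\qquad v(x)=\log_xUx+\log_xU^{-1}x\in T_x\Pi .
\]

Suppose $|\theta-\theta_0|\ge4\omega$. The round arc from $\xi(\theta)$ to $U\xi(\theta)$ meets the circle $\xi$ at an angle whose sine is at least $0.66$. By the spherical law of sines, its distance from $p$ is at least $\frac52\omega$. The same holds for $Up$, by the symmetry $UJ$. The other points of $P$ are at distance at least $c$, as one sees from their longitudes. Since $H\ll\omega$, part 2 of Lemma~\ref{lm:geod} applies to the two edges at $\xi(\theta)$. It also applies to the two edges at any point of non-negative height within $O(H)$ of $\xi(\theta)$.

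\emph{Step 2: the first iteration.} For $0\le\sigma\le H/4$ let $x_\sigma=\sqrt{1-\sigma^2}\,\xi(\frac12)+\sigma e_4$. By Lemma~\ref{lm:geod} and \eqref{eq:round}, the step from $x_\sigma$ follows a geodesic $\gamma(s)=\xi(\frac12-s)+O(H)$ of length $\ell=10\omega+O(H)$, with $y(0)=\sigma$ and $0\le y'(0)\le C\sigma$. Equation \eqref{eq:y} gives $y\le H/2$. So $F(\gamma(s))\ge\eta H/2$ for $|s-5\omega|\le\omega/4$, and \eqref{eq:y} yields
\[
h(x_\sigma^+)=(1+O(\omega))\sigma-I_\sigma,\qquad \eta H\omega^2\le I_\sigma\le C\eta H\omega^2 .
\]
The height $h(x_\sigma^+)$ is continuous in $\sigma$. It is negative at $\sigma=0$ and, for small $\omega$, positive at $\sigma=H/4$. Fix a zero $\sigma$; it satisfies $\sigma\ge\frac12\eta H\omega^2=\frac12c_1\eta\omega^4$. We take $u_k=U^kx_\sigma$.

Since $H=c_1\omega^2$, we can fix $c_1$ so that the errors $C\eta H^2$ in Lemma~\ref{lm:metric} are at most $\sigma/4$. The measurements then lie within $\rho=\frac\pi2-\frac34\sigma$ of $o$. The next states lie in $\Sigma$, at distance at least $\frac\pi2-\frac14\sigma$ from $o$. Moreover $x_\sigma^+=\xi(\theta_1)$, with $\theta_1=\theta_0-5\omega+O(H)$.

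\emph{Step 3: the later iterations.} The arc $\mathcal A=\{\xi(\theta):|\theta|\le\theta_0-4\omega\}$ contains $x_\sigma^+$. Along $\mathcal A$, the vector $\grad f$ is tangent to $\Pi$ by symmetry, and to $\Sigma$ by part 3 of Lemma~\ref{lm:geod}. It is thus tangent to $\mathcal A$, so $\mathcal A$ is a geodesic of $g$ (see \eqref{eq:geodesic}). At $x=\xi(\theta)\in\mathcal A$, part 2 of the Lemma gives $dh(v(x))=0$, and hence $v(x)=-(V(\theta)+O(H))\xi'(\theta)$. Moving along the circle $\xi$ by the $g$-length of $\varepsilon v(x)$ leads to the parameter $\theta^+=\theta-\varepsilon V(\theta)+O(\varepsilon H)$. It satisfies
\[
|\theta^+|\le(1-3\varepsilon)|\theta|+C\varepsilon H\le\theta_0-4\omega .
\]
Therefore $x^+=\xi(\theta^+)\in\mathcal A$. By induction, neighboring states are always at distance at least $\frac\pi3-O(H)\ge1$.
\end{IEEEproof}

\myparagraph{Consequences for the two conjectures}
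When $K\ge0$, the number $\mu_{max}=2\deg(G)$ bounds $\hess\varphi$ on $\Sset$. Indeed, let $\gamma:[0,1]\to\M$ be the minimal geodesic between two states. Let $X$ be the field along $\gamma$ which is affine in a parallel frame and has end values $v,v'$. The energy of the curve $r\mapsto\exp_{\gamma(r)}(sX(r))$ is at least half the squared distance between its endpoints, with equality at $s=0$. By the second variation formula, its second derivative at $s=0$ is at most $\int_0^1\norm{\nabla X}^2\le2(\norm v^2+\norm{v'}^2)$. Summing over the edges gives the bound.

The example thus has measurements in $\Sset$ and a step size $\varepsilon\le1/\mu_{max}=\frac14$. So \cite[Theorem 19]{TAV}, in which $\mu_{max}$ is any bound on $\hess\varphi$ on $\Sset$, does not extend to variable curvature. By Proposition~\ref{prop:compare}, its convergence statement does extend to curvature of one sign if the radius-dependent bound \eqref{eq:mu} is used.

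The first update of a node is also a gradient step of size $2\varepsilon$ for the Fr\'echet mean of its two neighbors. It leaves a ball of radius less than $r^\ast$ which contains both the data and the starting point. By convexity of the ball, so does every step of size in $[2\varepsilon,1]$. This disproves the invariance assertion of the conjecture in \cite{ATV}, where the step size for non-negative curvature is $1$. It does not decide the convergence assertion of that conjecture.

\subsection{The sharp order of the step size}
In Theorem~\ref{thm:ring} each node is bent downwards only once. With a switching network it can be bent at every iteration, which produces a failure much deeper inside the ball.

\begin{proposition}\label{prop:periodic}
There are absolute constants $t_0,c>0$ with the following property. For every $\delta\in[0,1)$ and $t\in(0,t_0]$ there are a smooth metric on $\Sph$ with $\delta\le K\le1$ and $r^\ast=\pi/2$, a step size $\varepsilon\in(0,t/2]$, and two undirected $2$-regular graphs on twelve nodes with connected union, such that the protocol alternating between these graphs has an orbit of period two. The orbit contains no consensus configuration, and it lies in $\B(o,\frac\pi2-c(1-\delta)t^2)$.
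\end{proposition}

\begin{IEEEproof}
\emph{Step 1: the configuration.} Let $P\subset\Sigma$ be the cuboctahedron formed by the images of $p=(e_1+e_2)/\sqrt2$ under the signed permutations of the first three coordinates. Let $\omega=t/10$, and let $\lambda$ be a small absolute constant, to be fixed at the end. Write $J_{ab}$ for the exchange of coordinates $a$ and $b$, and $J$ for the sign change of the third coordinate. Let $\Pi\subset\Sph$ be the fixed set of $J_{12}$. The group $\Gamma$ of signed permutations with an even number of sign changes is normalized by $J$. It acts transitively on $P$, and the stabilizer of $p$ is $\{I,J_{12}\}$.

We label the nodes by $P$. The graph $G_0$ consists of the triangle $\{p,J_{13}p,J_{23}p\}$ and its images under $\Gamma$, which are four disjoint triangles. We put $G_1=JG_0$. Their union is the edge graph of the cuboctahedron, which is connected. It suffices to find $x\in\Pi$ near $p$, and $\varepsilon>0$, such that
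\begin{equation}\label{eq:flip}
\exp_x(\varepsilon v)=Jx,\qquad v=\log_xJ_{13}x+\log_xJ_{23}x .
\end{equation}
Indeed, give node $Up$ the state $Ux$, for $U\in\Gamma$. One iteration with $G_0$ changes this state to $UJx$. The new configuration is the mirror image of the old one under $J$, acting on both states and labels. One iteration with $G_1$ therefore restores the old configuration.

\emph{Step 2: a family of candidate steps.} Let $\sigma_0=c_2\eta H\omega$, where $c_2$ is a small absolute constant, and let $\sigma\in[\sigma_0,H/4]$. Let $\gamma$ be the geodesic with $\gamma(0)=\sqrt{1-\sigma^2}\,p+\sigma e_4$ and $\gamma'(0)=e_3$. By symmetry it lies in $\Pi$, and $J\gamma(s)=\gamma(-s)$. Put $x=\gamma(-4\omega)$ and $X=\gamma'(-4\omega)$. If $\omega$ is small compared with $c_2$, then \eqref{eq:y} gives $\sigma/2\le y(s)\le2\sigma\le H/2$ for $|s|\le4\omega$. Hence $F(\gamma(s))\ge\eta H/2$ for $|s|\le\omega/4$. Since $dh(X)=-y'(4\omega)$, equation \eqref{eq:dy} yields
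\begin{equation}\label{eq:slope1}
\tfrac1{16}\eta H\omega-C\omega\sigma\le dh(X)\le CH\omega .
\end{equation}

We have $x=p-4\omega e_3+O(H+\omega^2)$. The round arc from $x$ to $J_{13}x$ has length $\frac\pi3+O(\omega)$ and initial direction $(-1,1,2,0)/\sqrt6+O(\omega)$. Its distance from $p$, and by symmetry from $J_{13}p$, is $4\omega/\sqrt3+O(H+\omega^2)>2\omega$. It is far from the other points of $P$. Part 2 of Lemma~\ref{lm:geod} therefore applies to this edge and to its image under $J_{12}$. We obtain $v\in T_x\Pi$ and
\begin{equation}\label{eq:slope2}
v=\frac{4\pi}{3\sqrt6}\,e_3+O(\omega),\qquad c\sigma\le dh(v/\norm v)\le C\sigma .
\end{equation}

\emph{Step 3: matching the directions.} The constants in \eqref{eq:slope1} and \eqref{eq:slope2} do not depend on $c_2$ or $\lambda$. The difference $dh(v/\norm v)-dh(X)$ is continuous in $\sigma$. It is negative at $\sigma_0$ if $c_2$ is small, and positive at $H/4$ if $\omega$ is small. Fix a zero. The unit vectors $v/\norm v$ and $X$ lie in the plane $T_x\Pi$, which is close to the span of $e_3$ and $e_4$. They are both close to $e_3$ and have the same value of $dh$, so they coincide.

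Thus \eqref{eq:flip} holds when $\varepsilon$ is the ratio between the $g$-lengths of $\gamma|_{[-4\omega,4\omega]}$ and of $v$. By \eqref{eq:slope2}, $\varepsilon\le5\omega=t/2$. All the states of the orbit have height at least $\sigma_0/2$. By Lemma~\ref{lm:metric}, their distance from $o$ is at most
\[
\tfrac\pi2-\tfrac12c_2\eta\lambda\omega^2+C\eta\lambda^2\omega^2 .
\]
Fixing $\lambda$ small compared with $c_2$ completes the proof.
\end{IEEEproof}

Let $\tau^\ast(\delta,\rho)$ be the supremum of the numbers $t$ for which \eqref{eq:protocol} converges to a consensus configuration on every complete manifold with $\delta\le K\le1$ and $\inj\M\ge\pi$, for every $(t,\alpha,T)$-network with arbitrary $N,\alpha,T$, and for all measurements in a closed ball of radius $\rho$.

\begin{thm}\label{thm:sharp}
There is an absolute constant $C$ such that, for all $0\le\delta<1$ and $0<\rho<\pi/2$,
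\[
\frac18\min\Bigl\{1,\sqrt{\frac{\pi/2-\rho}{1-\delta}}\Bigr\}\le\tau(\rho)\le\tau^\ast(\delta,\rho)\le C\min\Bigl\{1,\sqrt{\frac{\pi/2-\rho}{1-\delta}}\Bigr\}.
\]
\end{thm}

\begin{IEEEproof}
The first inequality follows from the definition of $\tau_2$, because $\cos\rho\ge\frac2\pi(\frac\pi2-\rho)$ and $(2/\pi)^{3/2}>\frac12$. The second is Theorem~\ref{thm:main}. For the third, note that $\tau^\ast\le1$, since two nodes with unit weights exchange their states forever. Define $t$ by $c(1-\delta)t^2=\frac\pi2-\rho$, with $c$ as in Proposition~\ref{prop:periodic}. If $t\le t_0$, the Proposition gives $\tau^\ast\le t$. Otherwise $\tau^\ast\le1\le t/t_0$.
\end{IEEEproof}

\section{CONCLUSIONS}
Riemannian consensus converges exponentially to a single point from every ball of radius less than $r^\ast$, for arbitrary bounded curvature and an explicit range of step sizes. In variable positive curvature this range must, in the worst case, shrink as the radius approaches $\pi/(2\sqrt\Delta)$, and we have found its order for switching networks.

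Two finer questions remain open. For fixed undirected graphs, Theorems~\ref{thm:main} and~\ref{thm:ring} only place the threshold between the orders $(\pi/2-\rho)^{1/2}$ and $(\pi/2-\rho)^{1/4}$. Also, we locate the limit in every closed ball of radius at most $\rho$ containing the measurements, but we do not show that it lies in their convex hull.

\appendix

\subsection{One step of the protocol and proof of Lemma~\ref{lm:step}}
\label{ap:step}
In this section $(\M,g)$ is a general manifold with $\Delta=1$. For $z\in\M$ let $k_z=\cos d(z,\cdot)$. By \eqref{eq:hesscomp}, where $r=d(z,\cdot)<2r^\ast$ we have
\begin{equation}\label{eq:Q}
\hess k_z=-k_z\,g-Q_z,\qquad 0\le Q_z\le q(r)\,g,\qquad q(r)=\sin r\,(\ct_\delta(r)-\cot r),
\end{equation}
and $Q_z$ annihilates the radial direction. On $[0,\pi/2]$ the function $q$ is non-decreasing, because $(\ct_\delta-\cot)'=\sin^{-2}-S_\delta^{-2}\ge0$. On the same interval $S_\delta$ is increasing, so the Wronskian identity gives
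\begin{equation}\label{eq:qbound}
q(r)=\frac{1-\delta}{S_\delta(r)}\int_0^rS_\delta(s)\sin s\,ds\le\frac{1-\delta}2\,r^2 .
\end{equation}
Put $h=k_o$. Along a unit speed geodesic $\gamma:[0,\ell]\to\M$ which stays at distance less than $2r^\ast$ from $o$, equation \eqref{eq:Q} gives
\begin{equation}\label{eq:duhamel}
h(\gamma(\ell))=h(\gamma(0))\cos\ell+\ip{\grad h}{\gamma'(0)}\sin\ell-\int_0^\ell\sin(\ell-s)\,Q_o(\gamma',\gamma')\,ds .
\end{equation}

We use the functions $\mathsf s(r)=r/\sin r$, $\mathsf c(r)=r\cot r$ and $\phi(r)=\mathsf s(r)-\mathsf c(r)=r\tan(r/2)$ on $[0,\pi)$. Both $1-\mathsf c$ and $\phi$ are power series in $r^2$ with non-negative coefficients and no constant term. Also $\mathsf s\ge1$ and $\phi(r)\ge r^2/2$.

By adding $x$ itself to the list of the $x_j$, we may assume $\sum_jw_j=t$. Write
\[
a_j=w_j/t,\quad v_j=\log_xx_j,\quad d_j=\norm{v_j}\le2\rho,\quad v=\sum_jw_jv_j,\quad \ell=\norm v\le t\sum_ja_jd_j .
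\]
Let $\gamma:[0,\ell]\to\M$ be the unit speed geodesic from $x$ to $x^+$ in the direction $v$. If $v=0$ it is a single point, and the estimates below remain valid.

\subsubsection{The case $t<\tau_1(\rho)$}
Since $\tau_1(\rho)=\cos\rho/(\cos\rho+q(\rho))$, there is $\rho'\in(\rho,\min\{2\rho,\pi/2\})$ with
\[
b=(1-t)\cos\rho-t\,q(\rho')>0 .
\]
Assume for the moment that $\gamma$ lies in $\B(o,\rho')$. Applying \eqref{eq:duhamel} to the minimal geodesics from $x$ to $x_j$, and then to $\gamma$, we find
\begin{align*}
\ip{\grad h}{v_j}&\ge\mathsf s(d_j)h(x_j)-\mathsf c(d_j)h(x),\\
\mathsf s(\ell)h(x^+)&\ge\mathsf c(\ell)h(x)+\ip{\grad h}{v}-q(\rho')\phi(\ell).
\end{align*}
We combine these inequalities and substitute $h=D+\cos R$:
\begin{multline*}
\mathsf s(\ell)D(x^+)\ge\Bigl(\mathsf c(\ell)-\sum_jw_j\mathsf c(d_j)\Bigr)D(x)+\sum_jw_j\mathsf s(d_j)D(x_j)\\
+\cos R\sum_jw_j\phi(d_j)-(\cos R+q(\rho'))\phi(\ell).
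\end{multline*}
For $n\ge1$ we have $\ell^{2n}\le t^2\sum_ja_jd_j^{2n}$. The power series therefore give $1-\mathsf c(\ell)\le\sum_jw_j(1-\mathsf c(d_j))$ and $\phi(\ell)\le t\sum_jw_j\phi(d_j)$. Hence
\begin{equation}\label{eq:case1}
\mathsf s(\ell)D(x^+)\ge(1-t)D(x)+\sum_jw_jD(x_j)+\frac b2\sum_jw_jd_j^2\ge0 ,
\end{equation}
and $x^+\in\B(o,R)$.

It remains to justify the assumption on $\gamma$. Suppose that $\exp_x(sv)$ first reaches distance $\rho'$ from $o$ at some $s\le1$. The argument above, applied to the weights $sw_j$, places this point in $\B(o,R)$, a contradiction. So \eqref{eq:case1} holds. Since $\mathsf s(\ell)\le\mathsf s(t\pi)$ and $t<1$, it implies \eqref{eq:step}.

\subsubsection{The case $t<\tau_2(\rho)$}
We show that $x^+$ is almost a center of mass of $x$ and of the points $z_j=\exp_x(tv_j)$, with an error that vanishes in constant curvature. The argument is in the spirit of Karcher's estimates \cite{Karcher} and of Jensen's inequality for centers of mass \cite{Kendall}.

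The points $z_j$ lie well inside the ball. Indeed, by convexity and \eqref{eq:Q}, the function $s\mapsto h(\exp_x(sv_j))$ has second derivative at most $-d_j^2\cos\rho$ on $[0,1]$. As $t\le\frac14$,
\begin{equation}\label{eq:gain}
D(z_j)\ge(1-t)D(x)+tD(x_j)+\tfrac38\,t\,d_j^2\cos\rho .
\end{equation}
Define
\[
\mu_j=a_j\mathsf s(td_j),\qquad \mu_0=\mathsf c(\ell)-\sum_ja_j\mathsf c(td_j),\qquad k=\mu_0k_x+\sum_j\mu_jk_{z_j}.
\]
Since $td_j\le\pi/4$, we have $a_j\le\mu_j\le1.12\,a_j$. Since $\mathsf c$ is concave and decreasing, we have $0\le\mu_0\le1$. Thus $\mu=\mu_0+\sum_j\mu_j\le3$. The coefficients are chosen so that $k(x)=\mathsf c(\ell)$ and $\grad k(x)=v$.

We have $d(\gamma(s),z_j)\le s+td_j\le4t\rho\le\rho$, so \eqref{eq:Q} and \eqref{eq:qbound} apply along $\gamma$. Let $Y(s)=\grad k(\gamma(s))$ and $Q=\sum_j\mu_jQ_{z_j}$, regarded as an operator. Because $Q_x\gamma'=0$,
\[
(k\circ\gamma)'=\ip Y{\gamma'},\qquad \nabla_{\gamma'}Y=-(k\circ\gamma)\gamma'-Q\gamma' .
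\]
Without the term $Q\gamma'$, this linear system preserves $(k\circ\gamma)^2+\norm Y^2$. Its solution with our initial data is then $\bigl(\mathsf s(\ell)\cos(\ell-s),\ \mathsf s(\ell)\sin(\ell-s)\gamma'\bigr)$, whose second component vanishes at $s=\ell$. Put $m=\sum_ja_jd_j^2$, so that $\ell\le t\sqrt m$. Variation of constants gives
\[
\norm{\grad k(x^+)}\le\int_0^\ell\norm Q\,ds\le0.56(1-\delta)\sum_ja_j\int_0^\ell(s+td_j)^2ds\le0.56(1-\delta)\cdot\tfrac73\,\ell\,t^2m .
\]
Moreover $\ell\le2t\rho$ and $\norm{\grad h(x^+)}\le d(o,x^+)\le\frac32\rho$. Using $t<\tau_2(\rho)$, we conclude that
\begin{equation}\label{eq:loss}
\norm{\grad h(x^+)}\,\norm{\grad k(x^+)}\le4(1-\delta)\rho^2t^3m\le\tfrac14\,t\,m\cos\rho .
\end{equation}

Let $z$ be $x$ or one of the $z_j$. The minimal geodesic from $x^+$ to $z$ has length at most $\rho$, so it stays in $\B(o,2\rho)$. By \eqref{eq:duhamel},
\[
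h(z)\le h(x^+)k_z(x^+)+\ip{\grad h(x^+)}{\grad k_z(x^+)} .
\]
We sum these inequalities with the coefficients $\mu_0,\mu_j$, and use \eqref{eq:gain} and \eqref{eq:loss}:
\[
h(x^+)k(x^+)\ge\mu\cos R+(1-t)D(x)+\sum_jw_jD(x_j)+\frac{\cos\rho}8\sum_jw_jd_j^2 .
\]
Since $0<k(x^+)\le\mu$, we have $h(x^+)>0$, and we may replace the left side by $\mu h(x^+)$. This proves \eqref{eq:step} with $c_\ast=\frac1{24}\cos\rho$. Finally, $D(x^+)\ge0$ and $d(o,x^+)<\pi$ imply $x^+\in\B(o,R)$. \hfill\IEEEQED

\subsection{Construction of the metric and proof of Lemma~\ref{lm:metric}}
\label{ap:metric}
All derivatives now refer to $g_0$. For a $g_0$-orthonormal pair $X_1,X_2$, write
\[
\Lop f=\hess f(X_1,X_1)+\hess f(X_2,X_2)+2f .
\]
The sectional curvature of $e^{2f}g_0$ on the span of this pair is
\begin{equation}\label{eq:conformal}
K=e^{-2f}\bigl(1+2f-\Lop f-\norm{(\grad f)^\perp}^2\bigr),
\end{equation}
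where $\perp$ denotes the component normal to the span. Since $1+2f\le e^{2f}$, the linear condition $\Lop f\ge0$ implies $K\le1$. We build $f$ from a term $f_1$ that bends geodesics and a term $f_2$ that restores this condition.

\myparagraph{The bending term}
Fix a smooth convex function $\Phi$ with $\Phi=0$ on $(-\infty,0]$ and $\Phi'=1$ on $[\frac12,\infty)$. Then $0\le\Phi'\le1$ and $\Phi(s)-s\Phi'(s)\ge-\frac12$. Fix a smooth $\chi_0:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Define
\[
\chi=\sum_{p\in P}\chi_0\bigl(d_0(\cdot,p)/\omega\bigr),\qquad \psi=\chi-h/H,\qquad f_1=H^2\Phi(\psi).
\]
Let $\U=\{d_0(\cdot,P)<\omega\}$. The function $\chi$ and its derivatives vanish outside $\U$, and $\norm{\grad\chi}\le C/\omega$, $\norm{\hess\chi}\le C/\omega^2$. Since $\hess h=-hg_0$,
\[
\hess f_1=\Phi''(\psi)\,(H\,d\chi-dh)^2+\Phi'(\psi)\,(H^2\hess\chi+Hh\,g_0).
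\]
Hence $|f_1|+\norm{\grad f_1}\le CH$ and $\norm{\hess f_1}\le C$. The first term of the Hessian is non-negative, and $Hh=H^2(\chi-\psi)$. Therefore
\begin{equation}\label{eq:L1}
\Lop f_1\ge2H^2\bigl(\Phi(\psi)-\psi\Phi'(\psi)\bigr)-C\lambda^2\mathbf 1_\U\ge-H^2-C\lambda^2\mathbf 1_\U .
\end{equation}

\myparagraph{The correcting term}
Let $W(m)=\ln m+\sqrt m$ and
\[
f_2(x)=H^2\sum_{p\in P}W\bigl(1-\ip xp+\omega^2\bigr).
\]
Fix $p$ and write $z=1-\ip xp$ and $m=z+\omega^2\in[\omega^2,3]$. Then $\hess z=(1-z)g_0$ and $\norm{\grad z}^2=z(2-z)\le2m$. As $W''<0$,
\begin{align*}
\Lop\,W(m)&\ge2(1-z)W'(m)+z(2-z)W''(m)+2W(m)\\
&\ge\Bigl(\frac{2\omega^2}{m^2}-1\Bigr)+\Bigl(\frac1{2\sqrt m}-\sqrt m\Bigr)+2\ln m+2\sqrt m\ \ge\ \frac{2\omega^2}{m^2}-C .
\end{align*}
The two brackets come from the logarithm and from the square root, respectively. Within distance $\omega$ of $p$ we have $m\le\frac32\omega^2$. Thus
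\begin{equation}\label{eq:L2}
\Lop f_2\ge\tfrac89\lambda^2\mathbf 1_\U-CH^2 .
\end{equation}
From $|W'|\le C/m$ and $|W''|\le C/m^2$ we get $\norm{\grad f_2}\le C\lambda H$ and $\norm{\hess f_2}\le C\lambda^2$. Also $|f_2|\le CH^2\ln(1/\omega)\le CH$.

\myparagraph{The metric}
By \eqref{eq:L1} and \eqref{eq:L2}, there are absolute constants $A_1,A_2>0$ such that
\[
f=\eta\,(f_1+A_1f_2+A_2H^2)
\]
satisfies $\Lop f\ge0$ for all orthonormal pairs. This function has the required symmetries, and
\begin{equation}\label{eq:fbounds}
|f|+\norm{\grad f}\le C\eta H,\qquad\norm{\hess f}\le C\eta .
\end{equation}
Now \eqref{eq:conformal} gives $1-C\eta\le K\le1$. For small $c_0$, Klingenberg's estimate gives $\inj(\Sph,g)\ge\pi$.

Where $h>0$ we have $0\le f_1\le H^2$ and $1-\ip xp\ge h^2/2$. Hence, on this hemisphere,
\[
-C\eta H^2(1+|\ln h|)\le f\le C\eta H^2 .
\]
The upper bound, applied to the round arc from $o$ to $x$, gives $d(o,x)\le\frac\pi2-h(x)+C\eta H^2$. By the lower bound, any curve from $o$ to $\Sigma$ has $g$-length at least
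\[
\int_0^{\pi/2}\bigl(1-C\eta H^2(1+|\ln\sin\theta|)\bigr)\,d\theta\ge\frac\pi2-C\eta H^2 .
\]
This proves the Lemma. \hfill\IEEEQED

\subsection{Geodesics of the metric and proof of Lemma~\ref{lm:geod}}
\label{ap:geod}
A curve parametrized by $g_0$-arc length traces a geodesic of $g$ if and only if
\begin{equation}\label{eq:geodesic}
\nabla^0_{\gamma'}\gamma'=\grad f-\ip{\grad f}{\gamma'}\gamma' ,
\end{equation}
where $\nabla^0$ is the round connection. The right side is $O(H)$ by \eqref{eq:fbounds}, so part 1 follows from Gronwall's inequality.

Define
\[
F=-\eta\ip{\grad f_1}{\grad h}=\eta H\,\Phi'(\psi)\bigl(1-h^2-H\ip{\grad\chi}{\grad h}\bigr).
\]
In $\U$ the last factor is $1+O(\omega^2+\lambda)$, and elsewhere it is $1-h^2$. Hence $0\le F\le2\eta H$. If $d_0(\cdot,P)\le\omega/2$ and $h\le H/2$, then $\psi\ge\frac12$ and so $F\ge\eta H/2$. Moreover,
\begin{equation}\label{eq:Fzero}
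F=0\quad\text{on }\{h\ge0\}\setminus\U,
\end{equation}
because $\psi\le0$ there.

For $p\in\Sigma$ we have $\ip{\grad(1-\ip xp)}{\grad h}=\ip xp\,h$. Consequently
\[
\ip{\grad f}{\grad h}=a\,h-F,
\]
where $a$ is a smooth function with $|a|\le C\lambda^2$. Together with \eqref{eq:Fzero}, this proves part 3. By \eqref{eq:geodesic}, the height $y=h\circ\gamma$ of a geodesic solves
\begin{equation}\label{eq:ode}
y''+b\,y'+(1-a)\,y=-F,\qquad b=\ip{\grad f}{\gamma'}=O(H),
\end{equation}
where $a$ and $F$ are evaluated along $\gamma$. We regard \eqref{eq:ode} as a linear equation for $y$. On an interval of length $11\omega$, its variation of constants kernel is $(1+O(\omega))(s-r)$, and the $s$-derivative of this kernel is $1+O(\omega)$. Since $F\ge0$, this proves part 4.

For part 2, note that $d(x,x')\le2+O(H)<\pi$, so $\log_xx'$ is defined. By part 1 and \eqref{eq:fbounds}, the round exponential of this vector is within $O(H)$ of $x'$. As $\log^0_x$ is Lipschitz on the ball of radius $2.5$, we get $\log_xx'=\log^0_xx'+O(H)$. The geodesic from $x$ to $x'$ is thus within $O(H)=O(\lambda\omega)$ of the round arc, and it avoids $\U$. Its $g_0$-length $\ell$ lies in $[0.4,2.5]$.

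For small $c_0$, the homogeneous version of \eqref{eq:ode} has a solution $y_1$ on $[0,\ell]$, with $y_1(0)=y_1(\ell)=1$, which is $C^1$-close to $\cos(s-\ell/2)/\cos(\ell/2)$. In particular, $y_1>0$ and $c\le y_1'(0)\le C$. The quotient $\zeta=y/y_1$ satisfies
\[
\zeta''+(b+2y_1'/y_1)\,\zeta'=-F/y_1\le0,\qquad \zeta(0)=\zeta(\ell)=\sigma .
\]
By the minimum principle, $\zeta\ge\sigma\ge0$. So $y\ge0$, and $F$ vanishes along the geodesic by \eqref{eq:Fzero}. It follows that $\zeta\equiv\sigma$, and $dh(\log_xx')=\norm{\log_xx'}\,\sigma\,y_1'(0)$ lies between $c\sigma$ and $C\sigma$. \hfill\IEEEQED

\end{document}
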